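\documentclass[12pt]{article}

\usepackage{amsmath, amsthm, amssymb, fullpage}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\half{\tfrac{1}{2}}
\def\tG{\tilde{G}}
\def\Per{\mathrm{Per}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{Pre-quantization of the Moduli Space of Flat $G$-Bundles\\ by Restriction to a Maximal Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For every compact, connected, simple Lie group $G$, Krepski found the levels at which the moduli space $G^{2g}$ of framed flat $G$-bundles over a surface with one boundary circle is pre-quantizable. This paper gives a short proof of his theorem. Every closed surface in $G^{2g}$ can be deformed into a maximal torus $T^{2g}$, where the moment map is constant and the $2$-form has constant coefficients. All the periods of the class to be quantized can therefore be read off at once, for every group and every genus.
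\end{abstract}

\section{Introduction}

Fix a compact, connected, simple Lie group $G=\tG/\Gamma$, with $\tG$ simply connected and $\Gamma$ central, and a compact oriented surface $\Sigma$ of genus $g\geq 1$ whose boundary is a single circle. Framed flat $G$-bundles over $\Sigma$ are parametrized by $M(\Sigma)\cong G^{2g}$. Each positive multiple $lB$ of the basic inner product $B$ makes this manifold a quasi-Hamiltonian $\tG$-space \cite{AMM}, said to be at level $l$. The main theorem of Krepski's paper \cite{K1} states that $M(\Sigma)$ admits a pre-quantization if and only if $l$ is an integer multiple of the number $l_0$ in Table \ref{summary}. (For simply connected $G$, $l_0=1$.) The purpose of this paper is to give a simpler proof.

\begin{table}[ht]
\centering
\caption{The smallest pre-quantizable level}
\label{summary}
\medskip
\begin{tabular}{|l|c|l|}
\hline
$G$ & $\Gamma$ & $l_0$ \\
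\hline\hline
$SU(n)/\Z_k$, $k\mid n$ & $\Z_k$ & the order of $n/k$ in $\Z_k$ (so $n$ for $PSU(n)$)\\
\hline
$PSp(n)$, $n\geq 1$ & $\Z_2$ & $1$ for $n$ even, $2$ for $n$ odd \\
\hline
$SO(n)$, $n\geq 7$ & $\Z_2$ & $1$ \\
$PSO(2n)$, $n\geq 5$ odd & $\Z_4$ & $4$ \\
$PSO(4n)$, $n\geq 2$ & $\Z_2\times\Z_2$ & $2$ \\
$Ss(4n)$, $n\geq 2$ & $\Z_2$ & $1$ for $n$ even, $2$ for $n$ odd \\
\hline
$PE_6$ & $\Z_3$ & $3$ \\
$PE_7$ & $\Z_2$ & $2$ \\
\hline
\end{tabular}
\end{table}

The argument in \cite{K1} computes an obstruction in $H^3(G^2;\Z)$ group by group, using mod $p$ Hopf algebra structures, Bockstein spectral sequences, and Samelson products. It was noticed there that the answer matches Toledano Laredo's \emph{basic level} \cite{TL}, the least positive integer $l$ for which $lB$ is integer-valued on the integral lattice of $G$. Krepski later helped to explain this by constructing pre-quantum line bundles from central extensions of loop groups \cite{K2}.

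The closest earlier work, and the simplest earlier proof known to me, is Meinrenken's \cite{M2}; see in particular its Section 3.2 and Appendix A. That proof pre-quantizes the universal cover of the space and develops a descent theory for pre-quantizations. The obstruction to descent is a central extension of the fundamental group. This extension is determined by its commutator function, which is shown to be the exponential of a period over a $2$-torus, and the periods are evaluated in a maximal torus. Higher genus is handled by the compatibility of pre-quantization with fusion. The definition used in \cite{M2} is the non-equivariant one, whose equivalence with the equivariant one is proved in \cite{K1}.

The proof below keeps only the evaluation of periods in a maximal torus $T$. That computation visibly gives a necessary condition on $l$, and was already used in this way for $SO(3)$ in \cite[Proposition 7.4]{M1}. The point here is that it also gives a sufficient condition, since $H_2(T^{2g})\to H_2(G^{2g})$ is onto. Thus no pre-quantization has to be constructed on a cover, descended, or fused, and no central extension appears. The surjectivity is elementary (Lemma \ref{lemma:surfaces}), and no novelty is claimed for it: torus-valued representatives for maps from surfaces to $G$ are a familiar device in the Wess--Zumino--Witten model \cite{FGK, GW}. Testing integrality on relative cycles is likewise standard \cite{M1, M2}.

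Section \ref{sec:prelim} recalls the definitions. The proof occupies Sections \ref{sec:periods} and \ref{sec:level}; it treats the equivariant definition directly and uses no result from \cite{K1, K2, M1, M2}. The classification of simple groups enters only in Section \ref{sec:table}, where a few inner products give the entries of Table \ref{summary}.

\section{Preliminaries} \label{sec:prelim}

Let $T\subset G$ be a maximal torus with Lie algebra $\mathfrak{t}$, and let $\Lambda=\ker(\exp:\mathfrak{t}\to T)$. The integral lattice of $\tG$ is the co-root lattice $Q^\vee\subset\Lambda$. The basic inner product $B$ is the invariant inner product on $\mathfrak{g}$ with $B(\alpha^\vee,\alpha^\vee)=2$ for short co-roots $\alpha^\vee$. At level $l>0$, write
\[ (\cdot,\cdot)=lB, \qquad \eta=\tfrac{1}{12}(\theta^L,[\theta^L,\theta^L])\in\Omega^3(\tG), \]
where $\theta^L,\theta^R$ denote the Maurer--Cartan forms. Homology is always taken with integer coefficients. The \emph{periods} of a real cohomology class $c$ are its values on homology classes; they form a subgroup $\Per\, c\subset\R$.

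\begin{fact}[{\cite[V.7]{BtD}, \cite[Section 4.4]{PS}}] \label{fact:lie}
The group $\tG$ is $2$-connected, and $\pi_1(T)=\Lambda\to\pi_1(G)=\Lambda/Q^\vee$ is onto. Moreover $H_3(\tG)\cong\Z$ and $\Per[\eta]=l\Z$.
\end{fact}

A quasi-Hamiltonian $\tG$-space \cite{AMM} consists of a $\tG$-manifold $M$, an invariant $2$-form $\omega$, and a map $\phi:M\to\tG$ that is equivariant for conjugation. In the Cartan model these satisfy $d_{\tG}\,\omega+\phi^*\eta_{\tG}=0$, where $\eta_{\tG}(\xi)=\eta+\half(\theta^L+\theta^R,\xi)$. (A further non-degeneracy axiom will not be needed.) Hence there are relative classes
\[ [(\omega,\eta_{\tG})]\in H^3_{\tG}(\phi;\R), \qquad [(\omega,\eta)]\in H^3(\phi;\R). \]
Here $H^*_{\tG}(\phi)=H^*(\phi_{\tG})$, where $\phi_{\tG}:M_{\tG}\to\tG_{\tG}$ is the induced map of Borel constructions $X_{\tG}=X\times_{\tG}E\tG$. Regard $X$ as a fiber of $X_{\tG}\to B\tG$. Restriction to the fibers takes the first class to the second.

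\begin{defn}[\cite{K1}]
The space $(M,\omega,\phi)$ is \emph{pre-quantizable} if $[(\omega,\eta_{\tG})]$ lies in the image of $H^3_{\tG}(\phi;\Z)\to H^3_{\tG}(\phi;\R)$.
\end{defn}

The space $M(\Sigma)=G^{2g}$ has the following structure \cite{AMM}. The group acts by conjugation on each factor. Denote the projections by $a_1,b_1,\ldots,a_g,b_g$, and let $c_i:G^{2g}\to\tG$ be the commutator of lifts of $a_i$ and $b_i$ to $\tG$, which does not depend on the lifts. The moment map is $\tilde\phi_g=c_1\cdots c_g$, and
\begin{equation} \label{eq:omega}
\begin{split}
\omega={}&\half\sum_{i=1}^g\Big( (a_i^*\theta^L,b_i^*\theta^R)+(a_i^*\theta^R,b_i^*\theta^L)+\big((a_ib_i)^*\theta^L,(a_i^{-1}b_i^{-1})^*\theta^R\big)\Big)\\
&+\half\sum_{i=2}^g\big((c_1\cdots c_{i-1})^*\theta^L,c_i^*\theta^R\big).
\end{split}
\end{equation}

\section{Periods of Quasi-Hamiltonian $\tG$-spaces} \label{sec:periods}

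The (co)homology of a map $\psi:X\to Y$ is that of the free chain complex
\[ C_k(\psi)=C_{k-1}(X)\oplus C_k(Y),\qquad \partial(x,y)=(\partial x,\ \psi_*x-\partial y). \]
There is an exact sequence
\begin{equation} \label{eq:exact}
H_3(Y)\longrightarrow H_3(\psi)\longrightarrow H_2(X),
\end{equation}
with maps $y\mapsto(0,y)$ and $(x,y)\mapsto x$. By the Universal Coefficient Theorem, $H^3(\psi;\R)=\mathrm{Hom}(H_3(\psi),\R)$, and $H^3(\psi;\Z)$ maps onto $\mathrm{Hom}(H_3(\psi),\Z)$. So a real class has an integral lift exactly when its periods are integers.

\begin{prop} \label{prop:periods}
Let $(M,\omega,\phi)$ be a connected quasi-Hamiltonian $\tG$-space at level $l$, and let $N\subset\phi^{-1}(e)$ be a submanifold of $M$ such that $H_2(N)\to H_2(M)$ is onto. Then $\omega|_N$ is closed, and
\[ \Per[(\omega,\eta_{\tG})]=\Per[(\omega,\eta)]=\Per[\omega|_N]+l\Z. \]
\end{prop}

\begin{proof}
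The form $\omega|_N$ is closed because $d\omega=-\phi^*\eta$ and $\phi|_N$ is constant. Let $x$ be a smooth $2$-cycle in $N$ and $y$ a smooth $3$-cycle in $\tG$. Then $\phi_*x$ is a $2$-cycle in a point, hence zero, so $(x,y)$ is a relative cycle. Both classes take the value $\int_x\omega+\int_y\eta$ on it, and these values make up $\Per[\omega|_N]+l\Z$. It remains to see that such cycles represent all of $H_3(\phi_{\tG})$. (The inclusion $\Per[(\omega,\eta)]\subset\Per[(\omega,\eta_{\tG})]$ holds by naturality.)

For a connected $\tG$-space $X$, one has $\pi_k(X_{\tG},X)\cong\pi_k(B\tG)\cong\pi_{k-1}(\tG)=0$ for $1\leq k\leq 3$. Hence $H_k(X)\to H_k(X_{\tG})$ is onto for $k\leq 3$. In particular, $H_2(N)\to H_2(M_{\tG})$ and $H_3(\tG)\to H_3(\tG_{\tG})$ are onto. Given $u\in H_3(\phi_{\tG})$, choose a $2$-cycle $x$ in $N$ representing its image in $H_2(M_{\tG})$. By (\ref{eq:exact}), $u-[(x,0)]$ comes from $H_3(\tG_{\tG})$, and so equals $[(0,y)]$ for a $3$-cycle $y$ in $\tG$. Thus $u=[(x,y)]$.
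\end{proof}

\section{Pre-quantization of $G^{2g}$: restriction to the torus} \label{sec:level}

Proposition \ref{prop:periods} will be applied with $M=G^{2g}$ and $N=T^{2g}$.

\begin{lemma} \label{lemma:surfaces}
Every map $f:S\to G$ from a closed, connected, oriented surface is homotopic to a map into $T$. Consequently, $H_2(T^{2g})\to H_2(G^{2g})$ is onto.
\end{lemma}

\begin{proof}
Since $H_1(S)$ is free abelian, $f_*:H_1(S)\to H_1(G)=\pi_1(G)$ lifts through the surjection $\pi_1(T)\to\pi_1(G)$. Since $T$ is aspherical, the lift is induced by a map $h:S\to T$. The pointwise product $fh^{-1}:S\to G$ is then trivial on $\pi_1$. It therefore lifts to the $2$-connected space $\tG$, and so is homotopic to the constant map $e$. Multiplying the homotopy by $h$ gives $f\simeq h$.

The group $H_2(G^{2g})$ is generated by maps from such surfaces \cite[Section 2.1]{H}. Applying the above to each of their $2g$ components gives the second statement.
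\end{proof}

Let $l_0$ be the least positive integer such that $l_0B(\lambda,\mu)\in\Z$ for all $\lambda,\mu\in\Lambda$. Section \ref{sec:table} shows that it exists and has the values in Table \ref{summary}.

\begin{thm} \label{thm:main}
For every $g\geq 1$, the quasi-Hamiltonian $\tG$-space $(G^{2g},\omega,\tilde\phi_g)$ at level $l>0$ is pre-quantizable if and only if $l$ is an integer multiple of $l_0$.
\end{thm}

\begin{proof}
The pre-image of $T$ in $\tG$ is a torus, so every $c_i$ equals $e$ on $N=T^{2g}$. Hence $N\subset\tilde\phi_g^{-1}(e)$, and the second line of (\ref{eq:omega}) vanishes on $N$. On $T$ one has $\theta^L=\theta^R=:\theta$. The third term in the first line of (\ref{eq:omega}) thus restricts to $-(\gamma,\gamma)$ for the $1$-form $\gamma=a_i^*\theta+b_i^*\theta$, and this is zero because the inner product is symmetric. Therefore
\[ \omega|_N=\sum_{i=1}^g(a_i^*\theta,b_i^*\theta). \]
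The group $H_2(N)$ is generated by the tori $\R^2/\Z^2\to N$, $(s,t)\mapsto\exp(sv+tv')$, where $v=(\lambda_1,\mu_1,\ldots,\lambda_g,\mu_g)$ and $v'=(\lambda'_1,\mu'_1,\ldots,\lambda'_g,\mu'_g)$ lie in $\Lambda^{2g}$. The integral of $\omega$ over such a torus is
\[ l\sum_{i=1}^g\big(B(\lambda_i,\mu'_i)-B(\lambda'_i,\mu_i)\big). \]
The choice $v=(\lambda,0,\ldots,0)$, $v'=(0,\mu,0,\ldots,0)$ gives $lB(\lambda,\mu)$. So $\Per[\omega|_N]$ is generated by the numbers $lB(\lambda,\mu)$ with $\lambda,\mu\in\Lambda$. By Lemma \ref{lemma:surfaces} and Proposition \ref{prop:periods}, $\Per[(\omega,\eta_{\tG})]$ is generated by these numbers together with $l$. They are all integers if and only if $l\in l_0\Z$.
\end{proof}

The description of $l_0$ in \cite{K1} as the order of an obstruction class also follows.

\begin{cor}
The kernel of $\tilde\phi_g^*:\Z\cong H^3(\tG;\Z)\to H^3(G^{2g};\Z)$ is $l_0\Z$.
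\end{cor}

\begin{proof}
Let $l\in\N$, and let $z_l\in H^3(\tG;\Z)$ be the integral lift of $[\eta]$, which is $l$ times a generator. Consider the exact sequence
\[ H^2(G^{2g})\to H^3(\tilde\phi_g)\to H^3(\tG)\to H^3(G^{2g}). \]
It shows that $\tilde\phi_g^*z_l=0$ exactly when $z_l$ has a pre-image in $H^3(\tilde\phi_g;\Z)$. Since $G^{2g}$ has a $2$-connected finite cover, $H^2(G^{2g};\R)=0$, so $[(\omega,\eta)]$ is the only real pre-image of $[\eta]$. The pre-images of $z_l$ are therefore the integral lifts of $[(\omega,\eta)]$. This class has the same periods as $[(\omega,\eta_{\tG})]$, so it has an integral lift exactly when $l\in l_0\Z$.
\end{proof}

\section{Evaluating $l_0$} \label{sec:table}

For a root $\alpha$ and $\lambda\in\Lambda$, the number $B(\alpha^\vee,\lambda)=\half B(\alpha^\vee,\alpha^\vee)\,\alpha(\lambda)$ is an integer, because $\half B(\alpha^\vee,\alpha^\vee)\in\{1,2,3\}$ and $\alpha(\lambda)\in\Z$. So $B$ mod $\Z$ descends to a bilinear form on the finite group $\Gamma=\Lambda/Q^\vee$. It follows that if $\lambda_1,\ldots,\lambda_r\in\Lambda$ represent generators of $\Gamma$, then $l_0$ is the least common denominator of the rational numbers $B(\lambda_i,\lambda_j)$. In particular, $l_0=1$ when $\Gamma$ is trivial.

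The root data below are the standard ones \cite[Plates I--VI]{B}. Write $e_1,\ldots,e_n$ for the standard basis of $\R^n$, and put $s=\half(e_1+\cdots+e_n)$.

\subsection{Type $A$}

For $\tG=SU(n)$, $B$ is the dot product on the hyperplane $\sum x_i=0$, and the center is generated by $w=e_1-\frac1n\sum e_i$, with $B(w,w)=1-\frac1n$. The subgroup $\Z_k$ is generated by $qw$, where $q=n/k$, and $B(qw,qw)=q^2-q/k$. The denominator of this number is the order of $q$ in $\Z_k$.

\subsection{Type $C$}

For $\tG=Sp(n)$, the $e_i$ are short co-roots, so $B$ is twice the dot product. The center is generated by $s$, and $B(s,s)=n/2$. Thus $l_0=1$ for even $n$ and $l_0=2$ for odd $n$.

\subsection{Types $B$ and $D$}

For $Spin(2n+1)$ with $n\geq 3$ and $Spin(2n)$ with $n\geq 4$, $B$ is the dot product on $\R^n$. The kernel of the map to the special orthogonal group is generated by $e_1$, and $B(e_1,e_1)=1$. So $l_0=1$ for the special orthogonal groups.

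The remaining non-trivial central elements of $Spin(2n)$ are represented by $s$ and $s'=s-e_1$, with
\[ B(s,s)=B(s',s')=n/4,\qquad B(e_1,s)=1/2. \]
If $n$ is odd, $s$ generates the center $\Z_4$, so $l_0=4$ for $PSO(2n)$. If $n=2m$, the semi-spinor group $Ss(4m)$ is the quotient by $s$ or by $s'$, and $l_0$ is the denominator of $m/2$. The whole center is then generated by $e_1$ and $s$, so for $PSO(4m)$ the number $l_0$ is the least common denominator of $1$, $1/2$ and $m/2$, namely $2$.

\subsection{The exceptional types}

The groups $G_2$, $F_4$ and $E_8$ have trivial center. For $E_6$ and $E_7$, the Gram matrix of the fundamental co-weights is the inverse of the Cartan matrix. Let $w$ be the fundamental co-weight at the end of a longest arm of the Dynkin diagram. Deleting that node leaves $D_5$ and $E_6$ respectively. The Cartan matrices of $D_5$, $E_6$, $E_7$ have determinants $4$, $3$, $2$, so Cramer's rule gives $B(w,w)=4/3$ for $E_6$ and $B(w,w)=3/2$ for $E_7$. These are not integers, so $w\notin Q^\vee$, and $w$ generates the center, which has prime order. Hence $l_0=3$ for $PE_6$ and $l_0=2$ for $PE_7$. This completes Table \ref{summary}.

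\end{document}
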